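\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\newtheorem*{motivation}{Motivation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\title{A short proof of the product theorem for the weak Hilbert property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luger proved that the weak Hilbert property for near-integral points passes to products of quasi-projective schemes over a regular arithmetic base.
We give a short proof, by induction on an integer attached to a family of ramified covers.
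It needs no integral models, no Chevalley--Weil theorem and no Weil restriction.
As a result, it shows that over every field of characteristic zero, the product of two sets that are not strongly thin is not strongly thin.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Serre's thin sets \cite[\S3]{Serre} are the sets of rational points that, away from a proper closed subset, lift to finitely many covers of degree at least two.
Corvaja--Zannier \cite{CZ} proposed to admit only ramified covers here. This leads to the weak Hilbert property, which is surveyed in \cite{FJ}.

\begin{definition}
Let $X$ be a normal integral variety over a field $k$ of characteristic $0$.
A \emph{witness} for a set $\Sigma\subseteq X(k)$ is a finite, possibly empty, family of ramified covers $\pi_i\colon Z_i\to X$, with $Z_i$ normal and integral, such that $\Sigma\setminus\bigcup_i\pi_i(Z_i(k))$ is not dense in $X$.
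The set $\Sigma$ is \emph{strongly thin} if it has a witness.
\end{definition}

For integral points we follow the terminology of \cite{Luger}.
Let $S$ be a normal noetherian integral scheme whose function field $k$ has characteristic $0$.
An \emph{arithmetic scheme over $S$} is a separated $S$-scheme $\mathcal X$ of finite type with normal integral generic fibre $\mathcal X_k$. When no base is named, it is $\Spec\mathbb Z$.
The set $\mathcal X(S)^{(1)}$ of \emph{near-integral points}, a notion due to Vojta \cite{Vojta}, consists of the points of $\mathcal X(k)$ that extend over the complement of a closed subset of $S$ of codimension at least two.

\begin{definition}
An arithmetic scheme $\mathcal X$ over $S$ has the \emph{weak Hilbert property over $S$} if its near-integral points do not form a strongly thin set in $\mathcal X_k$.
\end{definition}

The purpose of this note is to give a simpler proof of the main theorem of \cite{Luger}.

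\begin{theorem}[{Luger \cite[Theorem~1.4]{Luger}}]\label{Thm:Luger}
Let $\mathcal X$ and $\mathcal Y$ be quasi-projective arithmetic schemes over a regular integral arithmetic scheme $S$, each with the weak Hilbert property over $S$.
Then $\mathcal X\times_S\mathcal Y$ has the weak Hilbert property over $S$.
\end{theorem}

The arithmetic hypotheses turn out to play no role. What we prove is the following.

\begin{theorem}\label{Thm:Product}
Let $X$ and $Y$ be normal integral varieties over a field $k$ of characteristic $0$.
If $A\subseteq X(k)$ and $B\subseteq Y(k)$ are not strongly thin, then $A\times B$ is not strongly thin in $X\times Y$.
\end{theorem}

The case $A=X(k)$, $B=Y(k)$ is the product theorem for the weak Hilbert property of varieties.
It was proved in \cite[Theorem~1.9]{CDJLZ} for $X,Y$ smooth and proper and $k$ finitely generated.
Bary-Soroker--Fehm--Petersen record the case of a general field as open \cite[after Corollary~3.5]{BSFP}, and we know of no earlier solution.
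Luger also treats sets of near-integral points that are not products \cite[Theorem~4.4]{Luger}, and we recover that result as Theorem~\ref{Thm:Fibration}.
We do not revisit his results on algebraic groups.

Like the product theorem for thin sets \cite{BSFP14}, the proofs in \cite{CDJLZ,Luger} restrict a cover $Z\to X\times Y$ to the subvarieties $\{x\}\times Y$.
The difficult covers are the \emph{vertically ramified} ones, for which the general restriction is \'etale.
Luger first proves a structure theorem for these, using a compactification of $Y$ and the finite generation of its geometric fundamental group.
This produces an \'etale cover of $Z$, to which he lifts all near-integral points over a finite extension of $k$, using purity and a Hermite--Minkowski theorem.
He then returns to $k$ by Weil restriction.
Petersen \cite{Petersen} extends this method to certain fibrations and shortens the last step by means of \cite[Lemma~2.1]{BSFP}. His argument still uses a structure theorem and a Hermite--Minkowski hypothesis.

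We keep two ideas from these works.
The first is to factor $Z\to X$ through the normalization of $X$ in $Z$, which we do as in \cite[\S2.1]{Petersen}.
The second is to pull $Z$ back along one of its own \'etale fibres $D\to Y$, as in \cite[Lemma~2.17]{CDJLZ} and \cite[Lemma~2.1]{Luger}.
The new observation is that there is no need to lift all points.
If $A\times B$ were strongly thin, the pigeonhole principle would give a fibre $D$ such that the preimage of $B$ in $D(k)$ is not strongly thin.
Replacing $Y$ by $D$ would then give a smaller counterexample.
Apart from standard facts on general fibres, the only input is homotopy lifting for covering spaces.

\begin{motivation}
The mechanism is visible for the cover $z^2=xy$ of $\mathbb A^1\times\mathbb G_{\mathrm m}$.
Suppose that all of $A\times B$ lifts to it, and pick a nonzero $a\in A$.
Then $B$ lifts to the fibre $D\colon w^2=ay$.
Over $\mathbb A^1\times D$ the cover becomes $(z/w)^2=x/a$, which is pulled back from a ramified cover of $\mathbb A^1$. So $A$ is strongly thin, provided $B\neq\emptyset$.
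\end{motivation}

\begin{con}
The field $k$ has characteristic $0$.
Varieties are reduced, separated and of finite type.
Covers are finite surjective morphisms between normal integral varieties.
A cover of degree one is an isomorphism, and an unramified cover is \'etale \cite[18.10.1]{EGA}.
A normal integral $k$-variety is geometrically normal, and it is geometrically integral if it has a $k$-point.
The product of two normal integral $k$-varieties, one of them geometrically integral, is normal and integral.

For $\Sigma\subseteq X(k)\times Y(k)$ and $x\in X(k)$, put $\Sigma_x=\{y\in Y(k):(x,y)\in\Sigma\}$.
For a cover $\varphi\colon D\to Y$ and $B\subseteq Y(k)$, the preimage $\varphi^{-1}(B)$ is always taken in $D(k)$.
Subsets and finite unions of strongly thin sets are strongly thin.
So is the image of a strongly thin set under a cover $\varphi$, because $\varphi\circ g$ is ramified whenever $g$ is.
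\end{con}

\section{Fibres of ramified covers}

We begin with the classical fact that, in characteristic zero, the finite \'etale covers of a fixed variety do not vary in families.

\begin{lemma}\label{Lem:Rigid}
Let $V$ and $Y$ be connected varieties over an algebraically closed field $K$ of characteristic $0$, and let $W\to V\times Y$ be finite \'etale.
Then the fibres $W_s$ and $W_t$ are isomorphic over $Y$ for all $s,t\in V(K)$.
\end{lemma}

\begin{proof}
By considering graphs, we see that two finite \'etale $Y$-schemes $W_1,W_2$ are isomorphic if and only if some union of connected components of $W_1\times_YW_2$ has degree one over both factors.
This condition is unaffected by an extension of algebraically closed fields.
Our data are defined over the algebraic closure of a finitely generated field, and such a field embeds in $\mathbb C$. So we may assume that $K=\mathbb C$.

A connected complex variety is connected in the complex topology \cite[XII, Proposition~2.4]{SGA1}, and hence path connected.
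A path from $s$ to $t$ gives a homotopy between the maps $y\mapsto(s,y)$ and $y\mapsto(t,y)$ from $Y(\mathbb C)$ to $(V\times Y)(\mathbb C)$.
By homotopy lifting, $W_s(\mathbb C)$ and $W_t(\mathbb C)$ are isomorphic covering spaces of $Y(\mathbb C)$.
The graph of such an isomorphism is open and closed in $(W_s\times_YW_t)(\mathbb C)$.
It is therefore the set of complex points of a union of connected components of $W_s\times_YW_t$, and this union has degree one over both factors.
\end{proof}

For the rest of this section and the next, $X$ and $Y$ are normal geometrically integral $k$-varieties.
Let $K$ be an algebraic closure of $k(X)$, and let $\eta\in X(K)$ be the geometric generic point.
For a finite morphism $Z\to X\times Y$, the fibre $Z_\eta$ of $Z\to X$ is finite over $Y_K$. We write $c(Z)$ for the number of connected components of $Z_\eta$.

\begin{definition}
An \emph{\'etale slice} of a cover $\pi\colon Z\to X\times Y$ is an \'etale cover $D\to Y$ over $k$, of degree at least two, such that $D_K$ is $Y_K$-isomorphic to a connected component of $Z_\eta$.
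\end{definition}

Such a $D$ is normal and geometrically connected, hence geometrically integral.

\begin{proposition}\label{Prop:Fibres}
Let $\pi\colon Z\to X\times Y$ be a ramified cover.
\begin{enumerate}
\item We have $c(Z)\le\deg\pi$.
\item For all $x\in X(k)$ outside a strongly thin set, $\pi(Z(k))_x$ is a finite union of sets $\varphi(D(k))$, where each $\varphi\colon D\to Y$ is either a ramified cover or an \'etale slice of $\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\tau\colon T\to X$ be the normalization of $X$ in the algebraic closure of $k(X)$ in $k(Z)$.
Since $Z$ is normal, $\pi$ factors as
\[
Z\xrightarrow{\ \rho\ }T\times Y\xrightarrow{\ \tau\times\mathrm{id}\ }X\times Y .
\]
Here $\rho$ is a finite morphism between normal integral varieties of the same dimension, so it is a cover.

The generic fibre of $Z\to T$ is normal, and it is geometrically integral because $k(T)$ is algebraically closed in $k(Z)$.
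The points of $T$ with geometrically normal and geometrically integral fibre form a constructible set \cite[9.7.7, 9.9.5]{EGA}.
The image $R\subseteq T$ of the support of $\Omega^1_{Z/T\times Y}$ is also constructible, by Chevalley's theorem.
Hence there is a dense open $V\subseteq T$ such that
\begin{itemize}
\item $Z_t$ is normal and geometrically integral for every $t\in V$, and
\item either $V\subseteq R$ or $V\cap R=\emptyset$.
\end{itemize}
There are $\deg\tau$ points $\theta\in T(K)$ above $\eta$, and they all lie in $V(K)$.
The fibres $Z_\theta$ are thus the connected components of $Z_\eta$. So $c(Z)=\deg\tau\le\deg\pi$, which proves (1).

If $\tau$ is ramified, then $\tau(T(k))$ is strongly thin, and $\pi(Z(k))_x$ is empty for every $x$ outside this set. So (2) holds in this case.

Suppose that $\tau$ is \'etale. Then $\rho$ is ramified, and in particular $\deg\rho\ge2$.
Let $x\in X(k)$ lie outside the proper closed subset $\tau(T\setminus V)$.
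Then $\pi(Z(k))_x$ is the union of the sets $\rho_t(Z_t(k))$ for the finitely many $t\in V(k)$ above $x$, and each $\rho_t\colon Z_t\to Y$ is a cover.
It remains to show that $\rho_t$ is an \'etale slice if it is unramified.
In that case $t\notin R$, because differentials commute with base change, and so $V\cap R=\emptyset$.
Thus $\rho$ is \'etale over $V\times Y$, and $\rho_t$ is \'etale of degree $\deg\rho\geq2$.
Since $V$ has the $k$-point $t$, the variety $V_K$ is connected.
Lemma~\ref{Lem:Rigid} now gives $(Z_t)_K\cong Z_\theta$ over $Y_K$, for any $\theta$ above $\eta$.
\end{proof}

\section{Pulling back along \'etale slices}

In this section we fix a set $\Sigma\subseteq X(k)\times Y(k)$ and a witness $(\pi_i\colon Z_i\to X\times Y)_i$ for it.
The first lemma finds an \'etale slice to which many points lift.

\begin{lemma}\label{Lem:Find}
There is a strongly thin set $E\subseteq X(k)$ with the following property.
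If $x\in X(k)\setminus E$ and $\Sigma_x$ is not strongly thin in $Y$, then some $\pi_i$ has an \'etale slice $\varphi\colon D\to Y$ such that $\varphi^{-1}(\Sigma_x)$ is not strongly thin in $D$.
\end{lemma}

\begin{proof}
Let $C\subsetneq X\times Y$ be the closure of $\Sigma\setminus\bigcup_i\pi_i(Z_i(k))$.
The set of $x\in X(k)$ with $\{x\}\times Y\subseteq C$ is not dense.
Let $E$ be its union with the exceptional sets that Proposition~\ref{Prop:Fibres}(2) gives for the $\pi_i$.
For $x\notin E$, the set $\Sigma_x$ is then contained in the union of a strongly thin set and finitely many sets $\varphi(D(k))$, with each $\varphi$ an \'etale slice of some $\pi_i$.
If $\Sigma_x$ is not strongly thin, then for one of these slices the set
\[
\Sigma_x\cap\varphi(D(k))=\varphi\bigl(\varphi^{-1}(\Sigma_x)\bigr)
\]
is not strongly thin. Hence neither is $\varphi^{-1}(\Sigma_x)$.
\end{proof}

\begin{definition}
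The \emph{defect} of the witness $(\pi_i)_i$ is the integer $\sum_i\bigl(\deg\pi_i-c(Z_i)\bigr)$.
\end{definition}

The defect is non-negative by Proposition~\ref{Prop:Fibres}(1). The second lemma shows that passing to an \'etale slice lowers it.

\begin{lemma}\label{Lem:Drop}
Let $\varphi\colon D\to Y$ be an \'etale slice of one of the $\pi_i$.
Then the subset $(\mathrm{id}\times\varphi)^{-1}(\Sigma)$ of $X(k)\times D(k)$ has a witness of strictly smaller defect than $(\pi_i)_i$.
\end{lemma}

\begin{proof}
Put $Z_i'=Z_i\times_YD$.
Each connected component $W$ of $Z_i'$ is an \'etale cover of $Z_i$.
It is finite over $X\times D$ and of the same dimension, so $W\to X\times D$ is a cover.
This cover is ramified, because $\Omega^1_{W/X\times D}$ is the pullback of $\Omega^1_{Z_i/X\times Y}\ne0$ along the faithfully flat map $W\to Z_i$.
A rational point $(x,d)$ lifts to $Z_i'(k)$ whenever $(x,\varphi(d))$ lifts to $Z_i(k)$, and the preimage of a proper closed subset of $X\times Y$ is a proper closed subset of $X\times D$.
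So the components of all the $Z_i'$ form a witness for $(\mathrm{id}\times\varphi)^{-1}(\Sigma)$.

The degrees of these components add up to $\sum_i\deg\pi_i$, so we must show that $\sum_ic(Z_i')>\sum_ic(Z_i)$.
The projection
\[
(Z_i')_\eta=(Z_i)_\eta\times_{Y_K}D_K\longrightarrow(Z_i)_\eta
\]
is surjective, so every component of its target has at least one component above it.
For some $i$, the target has a component that is $Y_K$-isomorphic to $D_K$. The preimage of that component is isomorphic to $D_K\times_{Y_K}D_K$.
This scheme is disconnected: the diagonal is open and closed as $\varphi$ is finite \'etale, and it is not the whole scheme as $\deg\varphi\ge2$.
\end{proof}

\section{The weak Hilbert property}

\subsection{Product theorem}

The two lemmas combine to prove the theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{Thm:Product}]
The sets $A$ and $B$ are non-empty, so $X$ and $Y$ are geometrically integral.
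Suppose that the theorem fails.
Keeping $(X,A)$ fixed, choose a pair $(Y,B)$ with $B$ not strongly thin, and a witness for $A\times B$, so that the defect is as small as possible.
Since $A$ is not strongly thin, it contains a point $x$ outside the set $E$ of Lemma~\ref{Lem:Find}.
As $(A\times B)_x=B$, we obtain an \'etale slice $\varphi\colon D\to Y$ such that $\varphi^{-1}(B)$ is not strongly thin in $D$.
By Lemma~\ref{Lem:Drop}, the set $A\times\varphi^{-1}(B)$ has a witness of smaller defect. This contradicts our choice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Luger}]
The variety $\mathcal X_k\times\mathcal Y_k$ is normal and integral because its factors have $k$-points. So $\mathcal X\times_S\mathcal Y$ is an arithmetic scheme over $S$.
The union of two closed subsets of $S$ of codimension at least two again has codimension at least two, so
\[
\mathcal X(S)^{(1)}\times\mathcal Y(S)^{(1)}\subseteq(\mathcal X\times_S\mathcal Y)(S)^{(1)} .
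\]
By Theorem~\ref{Thm:Product}, the left-hand side is not strongly thin.
\end{proof}

This proof does not use quasi-projectivity, and it works over every normal noetherian integral scheme $S$ with function field of characteristic $0$.

\subsection{Sets that are not products}

This subsection is not needed for the results above.
For $\Sigma\subseteq X(k)\times Y(k)$, put
\[
A(\Sigma)=\{x\in X(k):\Sigma_x\text{ is not strongly thin in }Y\}.
\]
The next statement contains \cite[Theorem~4.4]{Luger}, where both coordinates are assumed to be near-integral.

\begin{theorem}\label{Thm:Fibration}
Let $S$ be a regular integral arithmetic scheme with function field $k$.
Let $X$ be a normal integral $k$-variety, let $\mathcal Y$ be an arithmetic scheme over $S$, and let $\Sigma\subseteq X(k)\times\mathcal Y(S)^{(1)}$.
If $A(\Sigma)$ is not strongly thin in $X$, then $\Sigma$ is not strongly thin in $X\times\mathcal Y_k$.
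\end{theorem}

Here some arithmetic input is unavoidable, as Remark~\ref{Rem:Example} shows.
We say that $B\subseteq Y(k)$ satisfies (CW) if, for every \'etale cover $D\to Y$, there is a finite extension $L$ of $k$ in $\overline k$ such that all points of $D(\overline k)$ above $B$ lie in $D(L)$.
This property passes to subsets and to preimages under \'etale covers.
The following is the Chevalley--Weil theorem, with its usual proof (cf.\ \cite[Theorem~3.8]{CDJLZ} and \cite[Theorem~3.2]{Luger}).

\begin{lemma}\label{Lem:CW}
For $S$ and $\mathcal Y$ as in Theorem~\ref{Thm:Fibration}, the set $\mathcal Y(S)^{(1)}$ satisfies \textup{(CW)}.
\end{lemma}

\begin{proof}
Let $D\to\mathcal Y_k$ be an \'etale cover of degree $m$.
Shrinking $S$ only enlarges the set of near-integral points, so we may assume that this cover extends to a finite \'etale morphism $\mathcal D\to\mathcal Y$.
Its pullback along a near-integral point is finite \'etale of degree $m$ over an open subset of $S$ whose complement has codimension at least two.
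As $S$ is regular, this pullback extends to a finite \'etale $S$-scheme by purity \cite[X, Corollaire~3.3]{SGA1}.
A connected scheme that is flat and of finite type over $\mathbb Z$ has only finitely many finite \'etale schemes of degree $m$ over it, up to isomorphism \cite{HH}.
Take for $L$ a finite extension that splits the generic fibres of all such $S$-schemes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Fibration}]
Since $\Sigma\neq\emptyset$, both $X$ and $\mathcal Y_k$ are geometrically integral.
Keep $X$ fixed. Consider all pairs $(Y,\Sigma)$, with $Y$ normal and geometrically integral and $\Sigma\subseteq X(k)\times Y(k)$, such that $A(\Sigma)$ is not strongly thin and the projection of $\Sigma$ to $Y(k)$ satisfies (CW).
By Lemma~\ref{Lem:CW}, it suffices to show that no such $\Sigma$ has a witness.
If one does, choose the pair and the witness with the least possible defect.
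For each $x\in A(\Sigma)\setminus E$, Lemma~\ref{Lem:Find} gives an \'etale slice $\varphi_x\colon D_x\to Y$ such that $\varphi_x^{-1}(\Sigma_x)$ is not strongly thin.

We claim that the covers $D_x\to Y$ fall into finitely many isomorphism classes.
This holds over $K$ by the definition of an \'etale slice, and hence over $\overline k$ by the first paragraph of the proof of Lemma~\ref{Lem:Rigid}.
So fix one of these covers, say $D$, let $L$ be the field that (CW) provides for it, and consider those $x$ for which there is a $Y_{\overline k}$-isomorphism $\alpha\colon(D_x)_{\overline k}\to D_{\overline k}$.
Choose $P\in\varphi_x^{-1}(\Sigma_x)\subseteq D_x(k)$.
Then $\alpha(P)\in D(L)$, so every $\Gal(\overline k/L)$-conjugate of $\alpha$ agrees with $\alpha$ at $P$.
A morphism of connected \'etale covers is determined by its value at one geometric point, so $\alpha$ is defined over $L$.
Thus $D_x$ is isomorphic to the normalization of $Y$ in one of the finitely many intermediate fields of the finite separable extension $L(D)/k(Y)$. This proves the claim.

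Since $A(\Sigma)\setminus E$ is not strongly thin, the claim shows that a single \'etale slice $\varphi\colon D\to Y$ is isomorphic to $\varphi_x$ for a set of $x$ that is not strongly thin.
Put $\Sigma'=(\mathrm{id}\times\varphi)^{-1}(\Sigma)$.
All these $x$ lie in $A(\Sigma')$, and the projection of $\Sigma'$ to $D(k)$ satisfies (CW).
So $(D,\Sigma')$ is one of the pairs under consideration. By Lemma~\ref{Lem:Drop}, the set $\Sigma'$ has a witness of smaller defect, which is a contradiction.
\end{proof}

\begin{remark}\label{Rem:Example}
Unlike Theorem~\ref{Thm:Product}, Theorem~\ref{Thm:Fibration} fails for arbitrary sets of rational points.
Let $\Sigma$ be the set of $\mathbb Q$-points of $\mathbb A^1\times\mathbb G_{\mathrm m}$ that lift to the ramified cover $z^2=xy$. It is strongly thin.
For $x\neq0$, the set $\Sigma_x=x\mathbb Q^{\times2}$ is not strongly thin in $\mathbb G_{\mathrm m}$.
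Indeed, a witness for it would pull back along the \'etale cover $w\mapsto xw^2$ to a witness for $\mathbb G_{\mathrm m}(\mathbb Q)$, contrary to Hilbert's irreducibility theorem.
So $A(\Sigma)$ contains $\mathbb Q^\times$, which is not strongly thin in $\mathbb A^1$ by the same theorem.
\end{remark}

\end{document}
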